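\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generalised solutions for gas mixtures]{A short construction of generalised solutions for ideal gas mixtures with Maxwell-Stefan diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Druet developed a global existence theory for compressible ideal mixtures with Maxwell-Stefan diffusion. We give a shorter, self-contained proof. An explicit function of the chemical potentials replaces the characteristic curves, duality replaces the generalised inverses, the approximate solutions come from an ordinary differential equation, and one lemma on time slices handles the nonlinear terms. Our statement departs from the printed one at two points where the original proof has gaps. First, a bound at high pressure, which that proof uses but which does not follow from its hypotheses, becomes an assumption. Without it, we obtain the Maxwell-Stefan equations outside a set of arbitrarily small measure. Second, for three or more species, the chemical potentials are truncated before they are projected.
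\end{abstract}

\maketitle

\section{Introduction: The equations of an isothermal ideal mixture}

We study a viscous compressible fluid made of $N\ge2$ species. The unknowns are the partial mass densities $\rho=(\rho_1,\dots,\rho_N)$ and the barycentric velocity $v$. With $\varrho=\sum_i\rho_i$ and given forces $b^1,\dots,b^N$, they obey
\begin{equation}\label{pde}
\partial_t\rho_i+\divv(\rho_iv+J^i)=0,\qquad
\partial_t(\varrho v)+\divv(\varrho v\otimes v-\mathbb S(\nabla v))+\nabla p=\sum_i\rho_ib^i .
\end{equation}
Here $\mathbb S(\nabla v)=\nu_1(\nabla v+\nabla v^{\sf T})+\nu_2\divv v\,I$, with constants $\nu_1>0$ and $2\nu_1+3\nu_2\ge0$.

Let $m_i>0$ be the molecular masses. Put $\hat n=\sum_i\rho_i/m_i$, and let $x_i=\rho_i/(m_i\hat n)$ and $y_i=\rho_i/\varrho$ be the number and mass fractions. In units with $k_B\theta=1$, given functions $g_i$ determine the pressure $p=\hat p(\rho)$, the chemical potentials $\mu$ and the free energy $h$ through
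\begin{equation}\label{state}
\sum_i\rho_i\,g_i'(p)=1,\qquad \mu_i=g_i(p)+\frac1{m_i}\ln x_i,\qquad h=\rho\cdot\mu-p .
\end{equation}
We set $\hat p(0)=0$. The fluxes satisfy $\sum_iJ^i=0$ and the Maxwell-Stefan equations
\begin{equation}\label{ms}
BJ=-RP(\nabla\mu-b).
\end{equation}
In terms of symmetric friction coefficients $f_{ik}=f_{ik}(p,x)$, the three matrices are
\[
(B\xi)_i=\sum_{k\ne i}f_{ik}\,(y_k\xi_i-y_i\xi_k),\qquad R=\diag(\rho),\qquad (P\xi)_i=\xi_i-y\cdot\xi\qquad(\xi\in\R^N).
\]

\textbf{The initial-boundary-value problem.} Problem $(P)$ is to solve \eqref{pde}--\eqref{ms} in $Q=\Omega\times(0,T)$, where $\Omega\subset\R^3$, with initial values $\rho^0$ and $v^0$. The velocity and the normal components of the $J^i$ vanish on $\partial\Omega$.

\textbf{Some notations.} We write $\R^N_+=(0,\infty)^N$, $\one=(1,\dots,1)$ and $Q_t=\Omega\times(0,t)$. The orthogonal projection onto $\one^\perp$ is $\mathcal P$. Matrices of size $N\times N$ act on those of size $N\times3$ column by column. We abbreviate $L^r(0,T;L^s(\Omega))$ to $L^r(L^s)$, and similarly for other spaces. The relation $A\asymp A'$ means $cA\le A'\le CA$ with positive constants.

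\section{The main result}

\subsection{State of the art}

The structure of multicomponent flow models is described in Giovangigli's book \cite{Gi}. Global weak solutions were obtained for pure Maxwell-Stefan diffusion in \cite{JS}, for incompressible flows in \cite{CJ,MT}, and for compressible flows with density-dependent viscosities and a singular pressure in \cite{MPZ}. The recent classical solutions of \cite{Bo} concern three species with Darcy's law in place of the momentum balance.

For constant viscosities, Dreyer, Druet, Gajewski and Guhlke \cite{DDGG} extended the method of Lions \cite{Li} to Onsager matrices that are uniformly positive on $\one^\perp$. They used the monotonicity of the pressure in $\varrho$ at fixed relative chemical potentials; see also \cite{BJPZ} for steady flows. Uniform positivity excludes \eqref{ms}.

The closest work is Druet's paper \cite{Dr}, whose Theorem 2 is our subject. We refer throughout to its arXiv version. Condition (B3) below, the normalised state $w$, and the idea that (B3) yields a gradient bound which survives at vacuum are all due to Druet. His proof takes the approximate solutions and much of the compactness argument from the theory of \cite{DDGG}. We prove these steps too.

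\subsection{The growth conditions}

Conditions (A) and (B) are those of \cite{Dr}.
\begin{itemize}
\item[(A1--3)] $g_i\in C^2(0,\infty)$, $g_i'>0>g_i''$, $g_i'(0+)=\infty$ and $g_i'(\infty)=0$.
\item[(A4)] $p\,g_i'(p)\asymp1$ for small $p$.
\item[(A5)] $\beta p\,g_i'(p)\le g_i(p)\le\alpha_i\,p\,g_i'(p)$ for large $p$, where $\alpha_i\ge\beta>1$.
\end{itemize}
We put $\alpha=\max_i\alpha_i$, $\gamma=\alpha/(\alpha-1)$ and $\Gamma=\beta/(\beta-1)\ge\gamma$.

Let $E_i=\chi^{-m_i}e^{m_i(g_i(p_0)-g_i(p))}$, where $p_0>0$ is a reference pressure and $\chi>0$ is fixed by $\sum_ix_i/E_i=1$. Define
\begin{equation}\label{sigma}
\sigma_{ik}=\frac{\sum_\ell m_\ell x_\ell}{\sum_\ell m_\ell x_\ell E_\ell}\;
\frac{\sum_\ell g_\ell'(p_0)\,m_\ell x_\ell/E_\ell}{\sum_\ell g_\ell'(p)\,m_\ell x_\ell}\;E_iE_k .
\end{equation}
For some $p_1>0$, the friction coefficients satisfy:
\begin{itemize}
\item[(B1--2)] $f_{ik}$ is continuous and positive for $p>0$ and $x$ in the closed unit simplex.
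\item[(B3)] $f_{ik}\asymp\sigma_{ik}$ for $p<p_1$.
\item[(B4)] $f_{ik}\asymp1$ for $p>p_1$.
\end{itemize}
We also admit $p_1=\infty$. This is in the spirit of Druet's later account \cite{Dr2}, which allows singular coefficients at large pressure.

The \emph{normalised state} $w=w(\rho)\in\R^N_+$ is the state with pressure $p_0$ and number fractions $x_i/E_i$. The last condition is
\begin{itemize}
\item[(H)] $\rho_i\ge c\,w_i$ for all $i$ and all states with $p\ge p_1$, for some $c>0$.
\end{itemize}
It is void if $p_1=\infty$. By Lemma \ref{coord}(a), it also holds if the differences $g_i-g_k$ are bounded at infinity.

\subsection{Main result}

For $\rho\in[0,\infty)^N\setminus\{0\}$ let
\[
q_i=\mu_i-\max_k\mu_k\in[-\infty,0],
\]
and let $[\,\cdot\,]^k$ denote componentwise truncation to $[-k,k]$. A \emph{weak solution} of $(P)$ is a triple $(\rho,v,J)$ with the following regularity:
\begin{enumerate}[(i)]
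\item $\rho\in L^\infty(L^\gamma)$, with nonnegative components;
\item $v\in L^2(H^1_0)$ and $\sqrt\varrho\,v\in L^\infty(L^2)$;
\item $J\in L^2(L^{2\gamma/(\gamma+1)})$ and $\sum_iJ^i=0$;
\item for each $k$, the field $[q]^k$ agrees on $\{\varrho>0\}$ with an element of $L^2(H^1)$.
\end{enumerate}
For all $\psi\in C^1_c(\overline\Omega\times[0,T);\R^N)$ and $\eta\in C^1_c(\Omega\times[0,T);\R^3)$ it satisfies
\begin{gather}
\int_Q\rho\cdot\partial_t\psi+(\rho\otimes v+J):\nabla\psi=-\int_\Omega\rho^0\cdot\psi(0),\label{wmass}\\
\int_Q\varrho v\cdot\partial_t\eta+\big(\varrho v\otimes v-\mathbb S(\nabla v)+\hat p(\rho)I\big):\nabla\eta+\sum_i\rho_ib^i\cdot\eta=-\int_\Omega\varrho^0v^0\cdot\eta(0).\label{wmom}
\end{gather}
By (iv), $\nabla q$ is defined almost everywhere on $A^+=\{\min_i\rho_i>0\}$. Since $P\one=0$, we set $P\nabla\mu=P\nabla q$ there, and require
\begin{align}
BJ&=-RP(\nabla\mu-b)&&\text{a.e. in }A^+,\label{ms1}\\
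J^i&=0&&\text{a.e. in }\{\rho_i=0,\ \hat p(\rho)>0\}.\label{ms2}
\end{align}

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $T>0$. Assume {\rm(A)} with $\alpha<3/2$, so that $\gamma>3$, and assume {\rm(B)}. Let $\rho^0\in L^\infty(\Omega)$ have components bounded below by a positive constant, and let $v^0\in L^2(\Omega)$ and $b\in L^\infty(Q)$.
\begin{enumerate}[\rm(1)]
\item If {\rm(H)} holds, then $(P)$ has a weak solution.
\item Whether or not {\rm(H)} holds, for every $L>0$ there is a triple with all the properties of a weak solution, except that \eqref{ms1} is asserted only where $\hat p(\rho)\le L$. At almost every time, the set $\{\hat p(\rho)>L\}$ has measure at most $C/L$, with $C$ independent of $L$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
This falls short of the printed wording of \cite[Theorem 2]{Dr} in two respects.

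(a) Condition (H) is not among the hypotheses there. It is nevertheless used, in the proof of \cite[Remark 10]{Dr}, and the central gradient estimate of that paper depends on it. It does not follow from (A) and (B).

(b) Condition (iv) is stated there for $[\mathcal P\mu]^k$. For $N=2$ we have $[\mathcal P\mu]^k=\mathcal P[q]^{2k}$ wherever $\mu$ is defined, so we recover that condition. For $N\ge3$ this identity holds where $|\mathcal P\mu|_\infty\le k$, which is all that is needed to give \eqref{ms1} the same meaning. The proof in \cite{Dr} interchanges truncation and projection everywhere, which is not valid.

Remark \ref{examples} shows that at both points the required a priori estimate is false. We neither prove nor disprove the printed statement in these remaining cases.

Finally, \cite{Dr} has $v^0$ in place of $\varrho^0v^0$ in \eqref{wmom}. That version follows by using the datum $v^0/\varrho^0$.
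\end{remark}

\textbf{Structure of the paper.} Section \ref{ideas} explains the method. Sections \ref{variables} and \ref{algebra} contain the pointwise facts, and Section \ref{proof} constructs the solution.

\section{Main ideas}\label{ideas}

\subsection{An explicit variable}

Diffusion sees $\mu$ only modulo $\one$, and the characteristic curves of \cite{Dr} are the lines $\mu+\R\one$. We label these lines by
\[
z_i=\hat z_i(\rho):=e^{m_iq_i/2}\in[0,1].
\]
The dissipation bounds $\nabla z$ directly. The state is a continuous function of $(\varrho,z)$, and the pressure increases with $\varrho$ at fixed $z$. No derivative of this change of variables has to be estimated.

\subsection{Compactness on time slices}

Continuity suffices because we argue at a fixed time. The device is familiar from compactness in measure; compare \cite{RS}.

\begin{lemma}\label{slice}
Let $(U_n)$ be bounded in $L^2(H^1)$ and let $(F_n)$ be uniformly integrable on $(0,T)$. Suppose that, for almost every $t$, $F_n(t)\to0$ along each subsequence for which $U_n(t)$ converges weakly in $H^1(\Omega)$. Then $F_n\to0$ in $L^1(0,T)$.
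\end{lemma}

\begin{proof}
Let $I_n=\{t:\|U_n(t)\|_{H^1}\le k\}$. By weak compactness, $F_n1_{I_n}\to0$ almost everywhere, hence in $L^1$. The complement of $I_n$ has measure at most $C/k^2$. Let $k\to\infty$.
\end{proof}

Along the subsequences in question, $U_n(t)$ converges strongly in $L^s(\Omega)$ for every $s<6$.

\subsection{Approximation and the pressure}

We use artificial diffusion and pressure as in \cite{FNP}, and entropy variables as in \cite{JS,DDGG}. The Galerkin problem is then a single ordinary differential equation. Compactness of $\varrho$ comes from Lions' effective viscous flux \cite{Li}. We test only the approximate momentum equation, and one identity gives both the pressure estimate and the flux relation. The bound $p\le C(1+\varrho^\gamma)$, which (A5) does not provide, is not needed.

\section{Analysis of the change of variables}\label{variables}

The formula
\begin{equation}\label{px}
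\rho_i=\hat n\,m_ix_i,\qquad 1/\hat n=\sum_km_kx_k\,g_k'(p)
\end{equation}
shows that $(p,x)$ are $C^1$ coordinates on $\R^N_+$.

\begin{lemma}\label{thermo}
{\rm(a)} The function $\hat p$ is continuous on $[0,\infty)^N$. It tends to $0$, or to $\infty$, exactly when $\varrho$ does. Moreover
\[
p\le C(1+\varrho^\Gamma),\qquad h\ge c(\varrho^\gamma+p)-C .
\]
{\rm(b)} The map $\rho\mapsto\mu$ is a $C^1$ diffeomorphism of $\R^N_+$ onto $\R^N$. We have $\mu=\nabla_\rho h$, the Hessian of $h$ is positive definite, and
\[
\rho\cdot d\mu=dp,\qquad d\rho\cdot d\mu\ge c\varrho\,|dy|^2 .
\]
\end{lemma}

\begin{proof}
(a) By \eqref{state}, $\min_ig_i'(p)\le1/\varrho\le\max_ig_i'(p)$. Together with (A1--3) and the implicit function theorem, this gives the first two claims. For large $p$, integration of (A5) gives $cp^{1/\alpha}\le g_i\le Cp^{1/\beta}$. Hence $cp^{-1/\gamma}\le g_i'\le Cp^{-1/\Gamma}$, and so $c\varrho^\gamma\le p\le C\varrho^\Gamma$. Next,
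\[
h=\sum_i\rho_ig_i(p)-p+O(\varrho).
\]
For large $p$ the sum is at least $\beta p$, by (A5). For bounded $p$ it is bounded, since (A4) gives $\rho_i|g_i|\le|g_i|/g_i'\le Cp(1+|\ln p|)$.

(b) Each $g_i$ maps $(0,\infty)$ increasingly onto $\R$. Given $\mu$, the equation
\begin{equation}\label{pmu}
\sum_ie^{m_i(\mu_i-g_i(p))}=1
\end{equation}
therefore has a unique root $p$, and its summands are the $x_i$. With \eqref{px}, this defines a $C^1$ inverse. From \eqref{state} we get $\rho\cdot d\mu=dp+\hat n\sum_idx_i=dp$, and so $dh=\mu\cdot d\rho$. Using $\sum_ig_i'\,d\rho_i=-\sum_i\rho_ig_i''\,dp$ and $d\rho_i/m_i=x_i\,d\hat n+\hat n\,dx_i$, we find
\[
d\rho\cdot d\mu=\sum_i\rho_i|g_i''|\,(dp)^2+\hat n\sum_i\frac{(dx_i)^2}{x_i}.
\]
This form is positive definite. The lower bound follows because $\hat n\asymp\varrho$ and $y$ is a Lipschitz function of $x$.
\end{proof}

\begin{lemma}\label{coord}
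{\rm(a)} We have $\hat z_i^2\asymp x_i$ on any range of pressures where the differences $g_i-g_k$ are bounded. In particular, $\hat z_i^2\asymp\rho_i$ for $p$ in a compact subset of $(0,\infty)$. On all of $\R^N_+$ we have $\hat z_i^2\asymp w_i$.

{\rm(b)} There is a continuous map $\mathcal R:[0,\infty)\times[0,1]^N\to[0,\infty)^N$ such that $\mathcal R(0,\cdot)=0$, $\rho=\mathcal R(\varrho,\hat z(\rho))$ for $\rho\ne0$, and $r\mapsto\hat p(\mathcal R(r,z))$ is increasing for every $z$.
\end{lemma}

\begin{proof}
(a) We have $\hat z_i^2=x_i\,e^{m_i(g_i(p)-\max\mu)}$. Since some $x_k$ is at least $1/N$,
\[
\min_kg_k(p)-C\le\max\mu\le\max_kg_k(p).
\]
This proves the first two claims. By definition, $w$ has pressure $p_0$ and $\mu(w)=\mu(\rho)+\one\ln\chi$. Thus $\hat z(\rho)=\hat z(w)$, and the third claim follows from the second.

(b) Let $Z=\{z\in[0,1]^N:\max_iz_i=1\}$. If $z\in Z$ has positive entries, the states with $\hat z(\rho)=z$ form a line $\mu=q+s\one$, $s\in\R$. Along it, Lemma \ref{thermo} gives
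\begin{equation}\label{line}
\frac{dp}{ds}=\varrho>0,\qquad\frac{d\varrho}{ds}=\frac{d\rho}{ds}\cdot\frac{d\mu}{ds}>0 .
\end{equation}
Equation \eqref{pmu} can be solved for $s$ for any $p>0$. So $p$, and with it $\varrho$, runs through $(0,\infty)$. If some entries of $z$ vanish, the same argument applies to the mixture of the remaining species.

The map $\hat z$ is continuous for $\rho\neq0$, because the functions $e^{\mu_i}$ are. Thus $\rho\mapsto(\varrho,\hat z(\rho))$ is a continuous bijection of each compact set $\{1/k\le\varrho\le k\}$ onto $[1/k,k]\times Z$. Its inverse $\mathcal R$ is therefore continuous, and it tends to zero uniformly as $\varrho\to0$. To extend it to the cube, compose with the retraction $z\mapsto z+(1-\max_iz_i)\one$ onto $Z$.
\end{proof}

\section{Analysis of the Maxwell-Stefan equations}\label{algebra}

The inversion of \eqref{ms} on $\one^\perp$ is classical \cite{Gi,BD}. Duality gives sharp bounds for the inverse in both pressure ranges at once. Put $\omega=w$ for $p<p_1$ and $\omega=\rho$ for $p\ge p_1$.

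\begin{lemma}\label{onsager}
There is a symmetric matrix $M(\rho)$, continuous on $\R^N_+$, with $M\one=0$, $BM=RP$ and
\begin{equation}\label{twosided}
M\xi\cdot\xi\asymp\sum_i\omega_i\,(P\xi)_i^2\qquad(\xi\in\R^N).
\end{equation}
\end{lemma}

\begin{proof}
On $\one^\perp$ consider the symmetric form $\mathcal A(K,K')=R^{-1}BK\cdot K'$. It satisfies
\[
\mathcal A(K,K)=\frac1{2\varrho}\sum_{i\ne k}f_{ik}\,\rho_i\rho_k\Big(\frac{K_i}{\rho_i}-\frac{K_k}{\rho_k}\Big)^2,
\]
so it is a scalar product. Define $M\xi\in\one^\perp$ by $\mathcal A(M\xi,K)=\xi\cdot K$ for all $K\in\one^\perp$. Then $M$ is symmetric and continuous, and $M\one=0$. Moreover $R^{-1}BM\xi=\xi+\lambda\one$ for some $\lambda$. Since $B$ maps into $\one^\perp$, we have $\lambda=-y\cdot\xi$, that is, $BM=RP$.

Put $F_i=\rho_i/\omega_i$. For $p<p_1$, \eqref{px} gives $F_i=E_i\,\hat n(\rho)/\hat n(w)$, and \eqref{sigma} reads $\sigma_{ik}=F_iF_k/(y\cdot F)$. For $p\ge p_1$ we have $F=\one$. In both cases $f_{ik}\asymp F_iF_k/(y\cdot F)$. With the weights $a_i=F_i\rho_i$, the formula for a variance gives
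\[
\mathcal A(K,K)\asymp\frac{1}{2\sum_\ell a_\ell}\sum_{i,k}a_ia_k\Big(\frac{K_i}{\rho_i}-\frac{K_k}{\rho_k}\Big)^2=\min_{s\in\R}\sum_i\frac{(K_i-s\rho_i)^2}{\omega_i}.
\]
The vectors $K'=K-s\rho$ fill $\R^N$, and $\xi\cdot K=P\xi\cdot K'$. Hence
\[
M\xi\cdot\xi=\max_{K\in\one^\perp}\big\{2\xi\cdot K-\mathcal A(K,K)\big\}\asymp\max_{K'\in\R^N}\Big\{2P\xi\cdot K'-\sum_i\frac{(K_i')^2}{\omega_i}\Big\}=\sum_i\omega_i(P\xi)_i^2.\qedhere
\]
\end{proof}

To prove both parts of Theorem \ref{main} together, we set
\[
M_L=M+\min\{1,(p-L)_+\}\,P^{\sf T}\diag(w)P .
\]
In part (1) we take $L=\infty$, so that $M_L=M$.

\begin{lemma}\label{bounds}
For $\rho\in\R^N_+$ and $z=\hat z(\rho)$, the following hold.
\begin{enumerate}[\rm(a)]
\item $|M_L|\le C(1+\varrho)$, with $C$ independent of $L$.
\item $z_i^2(\xi_i-\xi_k)^2\le C\,M_L\xi\cdot\xi$ whenever $z_k=1$.
\item $(M_L)_{ii}\le C\rho_i$ for $\varrho$ in a compact subset of $(0,\infty)$.
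\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $M_L$ satisfies \eqref{twosided} with the weights $\omega_i'=\omega_i+\min\{1,(p-L)_+\}w_i$. Since $w$ is bounded, (a) follows.

Next, $\omega_i'\ge cw_i$. This is clear for $p<p_1$ and for $p\ge L+1$. In between it follows from Lemma \ref{coord}(a) if $L<\infty$, and from (H) if $L=\infty$. As $w_i\asymp z_i^2$, (b) follows from
\[
z_i^2(\xi_i-\xi_k)^2\le2z_i^2(P\xi)_i^2+2z_k^2(P\xi)_k^2 .
\]

In (c) we have $\omega_k'\asymp\rho_k$, and $\sum_k\rho_k(\delta_{ik}-y_i)^2=\rho_i(1-y_i)$.
\end{proof}

\begin{remark}\label{examples}
We justify Remark \ref{compare}. In both examples all $m_i$ equal $1$.

(a) Let $N=2$, $p_1<\infty$, $g_2=\ln p+p^{3/4}$ and $g_1=2g_2$. Then (A) holds with $\beta=5/4$ and $\alpha=7/5$. If $0\le\mu_1-\mu_2\le1$, then $w_1\asymp1$, whereas $\rho_1\le Cp^{1/4}e^{-p^{3/4}}$ for large $p$. So (H) fails.

Now let $\mu_1-\mu_2$ rise linearly from $0$ to $1$ across a slab of width $\delta$, and be constant on either side. Take $p=\delta^{-1/2}$ in the slab, decreasing to $p_0$ within distance $\delta$ of it. As $\delta\to0$, $\int h$ stays bounded. Since $M_{11}\le C\rho_1$ in the slab, $\int M\nabla\mu:\nabla\mu\to0$. But $\int|\nabla w|^2$ and $\int|\nabla[\mathcal P\mu]^1|^2$ are of order $1/\delta$.

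(b) Let $N=3$, $p=p_0$ and $\mu=(\sin(ns)-n,\,-2n,\,0)$ modulo $\one$, where $s$ is a space coordinate. The dissipation is $O(n^2e^{-n})$. The first component of $[\mathcal P\mu]^1$ is $\frac23\sin(ns)$, which is unbounded in $H^1$.
\end{remark}

\section{Proof of the main result}\label{proof}

Besides textbook analysis, we use the renormalisation theorem of DiPerna and Lions \cite{DL}; see also \cite[Chapter 6]{NS}. Let $0\le\varrho\in L^\infty(L^2)$ and $v\in L^2(H^1_0)$, extended by zero, solve $\partial_t\varrho+\divv(\varrho v)=0$ weakly in $\R^3\times[0,T)$ with initial value $\varrho^0$. If $\Phi\in C^1[0,\infty)$ has a bounded derivative and $\Phi(0)=0$, then
\begin{equation}\label{renorm}
\partial_t\Phi(\varrho)+\divv(\Phi(\varrho)v)=(\Phi(\varrho)-\varrho\Phi'(\varrho))\divv v
\end{equation}
in the same sense, with initial value $\Phi(\varrho^0)$.

\subsection{Approximation}

Fix $\eps\in(0,1]$, let $a(r)=r\ln r+r^\Gamma$, and put
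\[
h_\eps=h+\eps a(\varrho),\qquad u=\nabla_\rho h_\eps=\mu+\eps a'(\varrho)\one,\qquad\pi=p+\eps\big(\varrho+(\Gamma-1)\varrho^\Gamma\big).
\]
Then $\rho\cdot du=d\pi$ and $h_\eps\ge c(\varrho^\gamma+\pi)-C$. The map $\rho\mapsto u$ is a $C^1$ diffeomorphism of $\R^N_+$ onto $\R^N$. Indeed, its Jacobian is positive definite, and by \eqref{line} the map $\mu\mapsto u$ is an increasing bijection of each line parallel to $\one$. We take $u$ as the unknown.

Choose increasing finite-dimensional spaces $X_n\subset C_c^\infty(\Omega;\R^3)$ whose union is dense in $C_c^1(\Omega;\R^3)$ for the $C^1$ norm. Let $Y_n$ be spanned by the polynomials of degree at most $n$ and the functions $|\eta|^2$ with $\eta\in X_n$. For $u\in Y_n^N$ and $v\in X_n$ set
\begin{gather*}
\tilde\rho_i=\rho_i+\tfrac1n(2+\arctan u_i),\qquad\tilde\varrho=\textstyle\sum_i\tilde\rho_i,\qquad J=-M_L(\rho)(\nabla u-b),\\
j=\varrho v-\eps^2\nabla\varrho,\qquad\mathbb T=v\otimes j-\mathbb S(\nabla v)+\pi I .
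\end{gather*}
The correction in $\tilde\rho$ serves only to keep $u$ bounded at fixed $n$. We solve
\begin{align}
\int_\Omega\partial_t\tilde\rho\cdot\psi&=\int_\Omega(\rho\otimes v+J-\eps^2\nabla\rho):\nabla\psi&&(\psi\in Y_n^N),\label{g1}\\
\int_\Omega\partial_t(\tilde\varrho v)\cdot\eta&=\int_\Omega\mathbb T:\nabla\eta+\sum_i\rho_ib^i\cdot\eta&&(\eta\in X_n).\label{g2}
\end{align}
The initial values are chosen so that, as $n\to\infty$, $u(0)\to\nabla_\rho h_\eps(\rho^0)$ boundedly almost everywhere and $v(0)\to v^0$ in $L^2$.

The matrix multiplying $(\partial_tu,\partial_tv)$ is continuous and block triangular, with positive definite diagonal blocks. Carath\'eodory's theorem therefore gives a local, absolutely continuous solution.

\subsection{Uniform estimates}

Take $\psi=u-\frac12|v|^2\one$ and $\eta=v$, and add the two equations. The pressure terms cancel because $\sum_i\rho_i\nabla u_i=\nabla\pi$. The terms $j\cdot\nabla|v|^2/2$ cancel too, since the fluxes in \eqref{g1} sum to $j$. With $D=M_L(\nabla u-b):(\nabla u-b)$ we obtain
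\begin{multline*}
\frac d{dt}\int_\Omega\Big(h_\eps+\frac12\tilde\varrho|v|^2+\frac1{2n}\sum_i\ln(1+u_i^2)\Big)+\int_\Omega\big(\mathbb S(\nabla v):\nabla v+D+\eps^2\nabla\rho:\nabla u\big)\\
=\int_\Omega\sum_i(\rho_iv+J^i)\cdot b^i .
\end{multline*}
By Lemma \ref{bounds}(a), $|J|^2\le C(1+\varrho)D$. So the last integrand is at most $\frac12D+C(1+\varrho+\varrho|v|^2)$, and Gronwall's lemma bounds the energy.

By Fatou's lemma, $\int_\Omega\ln(1+u_i^2)$ tends to infinity with the norm of $u_i$ in the finite-dimensional space $Y_n$. Also $\tilde\varrho\ge c/n$. Hence $(u,v)$ stays bounded, and the solution exists on $[0,T]$.

After discarding finitely many $n$ for each $\eps$, the initial energies are bounded uniformly. Using Lemma \ref{thermo}(b) and $\int_\Omega\mathbb S(\nabla v):\nabla v\ge\nu_1\int_\Omega|\nabla v|^2$, we get
\begin{equation}\label{energy}
\sup_t\int_\Omega\big(\varrho^\gamma+\pi+\tilde\varrho|v|^2\big)+\int_Q\big(|\nabla v|^2+D+\eps^2\varrho|\nabla y|^2+\eps^3a''(\varrho)|\nabla\varrho|^2\big)\le C,
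\end{equation}
with $C$ independent of $n$, $\eps$ and $L$. From now on constants may depend on $L$.

Let $z=\hat z(\rho)$. Since $q_i=u_i-\max_ku_k$, we have $\nabla z_i=\frac{m_i}2z_i(\nabla u_i-\nabla u_k)$ almost everywhere on $\{z_k=1\}$. Lemma \ref{bounds}(b) gives $|\nabla z|^2\le C(1+D)$. Therefore
\begin{equation}\label{unif}
\|\rho\|_{L^\infty(L^\gamma)}+\|\pi\|_{L^\infty(L^1)}+\|\sqrt\varrho\,v\|_{L^\infty(L^2)}+\|(v,z)\|_{L^2(H^1)}+\|J\|_{L^2(L^{2\gamma/(\gamma+1)})}\le C .
\end{equation}
From $a''(r)\ge\max\{1,1/r\}$ and $\nabla\rho_i=y_i\nabla\varrho+\varrho\nabla y_i$ we also get
\begin{equation}\label{art}
\|\nabla\varrho\|_{L^2(Q)}+\|\nabla\sqrt\varrho\|_{L^2(Q)}+\|\nabla\rho\|_{L^2(L^{3/2})}\le C\eps^{-3/2}.
\end{equation}
As $v\otimes\nabla\varrho=2\sqrt\varrho\,v\otimes\nabla\sqrt\varrho$, the fluxes in \eqref{g1} and \eqref{g2} are bounded in $L^2(L^1)$, uniformly in $n$ and $\eps$.

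\subsection{Limit passage: the common part}

We first let $n\to\infty$ and then $\eps\to0$, extracting subsequences without relabelling. Each time we have a sequence $(\rho_n,v_n,z_n,J_n)$ satisfying \eqref{unif} and \eqref{art}, where $z_n$ has values in $[0,1]^N$ and equals $\hat z(\rho_n)$ on $\{\varrho_n>0\}$. Let $(\rho,v,z,J)$ be its weak limit.

By the bound on the fluxes, the integrals of $\tilde\rho_n$ and $\tilde\varrho_nv_n$ against a fixed Galerkin test function are equicontinuous in time. In the first limit, $\tilde\rho_n-\rho_n$ and $(\tilde\varrho_n-\varrho_n)v_n$ tend to zero in $L^\infty(L^2)$ by \eqref{energy}. In the second limit the tildes are absent. By the Arzel\`a-Ascoli theorem and density, we may thus assume for almost every $t$ that
\begin{equation}\label{pointwise}
\rho_n(t)\wto\rho(t)\text{ in }L^\gamma(\Omega),\qquad\varrho_nv_n(t)\text{ converges weakly in }L^{3/2}(\Omega).
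\end{equation}

\begin{lemma}\label{common}
{\rm(a)} We have $\varrho_nv_n\wto\varrho v$ in $L^1(Q)$. For almost every $t$, each weak $H^1$ limit $\tilde v$ of a subsequence of $v_n(t)$ equals $v(t)$ on $\{\varrho(t)>0\}$.

{\rm(b)} Suppose that $\varrho_n(t)\to\varrho(t)$ in $L^1(\Omega)$ for almost every $t$. Then $\rho_n\to\rho$ and $\sqrt{\varrho_n}\,v_n\to\sqrt\varrho\,v$ in $L^2(Q)$, and $z=\hat z(\rho)$ on $\{\varrho>0\}$.
\end{lemma}

\begin{proof}
(a) For bounded $\phi$, apply Lemma \ref{slice} to $U_n=v_n$ and $F_n=\int_\Omega(\varrho_n-\varrho)v_n\cdot\phi$. This gives the first claim. The second limit in \eqref{pointwise} is therefore $\varrho v(t)$. Along the subsequence it is also $\varrho(t)\tilde v$.

(b) Since $\gamma>3$, $\varrho_n(t)\to\varrho(t)$ in $L^3$. Suppose that $(v_n,z_n)(t)\wto(\tilde v,\tilde z)$ in $H^1$ along a subsequence. Then $\rho_n(t)=\mathcal R(\varrho_n(t),z_n(t))$ converges in measure, hence in $L^2$. By \eqref{pointwise}, its limit is $\rho(t)$. Also $\sqrt{\varrho_n}\,v_n(t)$ converges in $L^2$ to $\sqrt{\varrho(t)}\,\tilde v=\sqrt\varrho\,v(t)$. Now apply Lemma \ref{slice} to the squared $L^2(\Omega)$ distances, which are bounded. The last claim follows from the continuity of $\hat z$.
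\end{proof}

\subsection{The limit $n\to\infty$}

For fixed $\eps$, $\varrho_n$ is bounded in $L^2(H^1)$. Lemma \ref{slice}, with $U_n=\varrho_n$ and $F_n=\|\varrho_n-\varrho\|_{L^1(\Omega)}$, shows that Lemma \ref{common}(b) applies to a subsequence.

By \eqref{energy}, $\varrho_n^{\Gamma/2}$ is bounded in $L^\infty(L^2)\cap L^2(H^1)\subset L^{10/3}(Q)$. So $\pi_n\le C(1+\varrho_n^\Gamma)$ is bounded in $L^{5/3}(Q)$. It converges almost everywhere, hence in $L^1(Q)$. The terms $\rho_n\otimes v_n$ and $\sqrt{\varrho_n}\,v_n\otimes\nabla\sqrt{\varrho_n}$ are products of a strongly and a weakly convergent sequence in $L^2(Q)$, and $\varrho_nv_n\otimes v_n$ converges in $L^1(Q)$. By density, the limit satisfies
\begin{gather}
\int_Q\rho\cdot\partial_t\psi+(\rho\otimes v+J-\eps^2\nabla\rho):\nabla\psi=-\int_\Omega\rho^0\cdot\psi(0),\label{e1}\\
\int_Q\varrho v\cdot\partial_t\eta+\mathbb T:\nabla\eta+\sum_i\rho_ib^i\cdot\eta=-\int_\Omega\varrho^0v^0\cdot\eta(0)\label{e2}
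\end{gather}
for all test functions as in \eqref{wmass} and \eqref{wmom}. It inherits \eqref{unif} and \eqref{art}, and $\pi\in L^{5/3}(Q)$.

Summing \eqref{e1} over the species gives $\partial_t\varrho+\divv j=0$ with zero normal flux, where $j\in L^2(Q)$ and $\varrho\in L^2(H^1)$. We may test this equation with $1+\ln(\varrho+\delta)$. Dropping the diffusion term, which has a sign, we get
\[
\Big[\int_\Omega(\varrho+\delta)\ln(\varrho+\delta)\Big]_0^t\le\int_{Q_t}\frac{\varrho}{\varrho+\delta}\,v\cdot\nabla\varrho .
\]
Letting $\delta\to0$ and integrating by parts yields
\begin{equation}\label{entropy}
\int_\Omega\varrho\ln\varrho\,(t)+\int_{Q_t}\varrho\divv v\le\int_\Omega\varrho^0\ln\varrho^0 .
\end{equation}

\subsection{The limit $\eps\to0$}

The index $n$ now refers to the solutions just constructed, with $\eps=\eps_n\to0$. By \eqref{art}, $\eps_n^2\nabla\varrho_n\to0$ in $L^2(Q)$. By Lemma \ref{common}(a), the limit $(\varrho,v)$ solves the continuity equation, so \eqref{renorm} holds.

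Let $T_k(r)=kr/(k+r)$. Then $0\le rT_k'\le T_k\le\min\{r,k\}$, and both $T_k$ and $rT_k'$ tend to $r$ as $k\to\infty$. Take $\Phi=r\ln(k^{-1}+T_k(r))$ in \eqref{renorm} and let $k\to\infty$. By dominated convergence, \emph{the limit satisfies \eqref{entropy} with equality} for almost every $t$.

\medskip
\emph{Step 1: An identity for the pressure.} Let $\K=\nabla\Delta^{-1}$ and $\Q=\nabla\Delta^{-1}\divv$ on $\R^3$, acting on functions extended by zero outside $\Omega$. By the Calder\'on-Zygmund theorem, $\K:L^s(\Omega)\to W^{1,s}(\Omega)$ and $\Q:L^s(\Omega)\to L^s(\Omega)$ are bounded for $1<s<\infty$. In particular, $\K$ is bounded from $L^{6/5}$ to $L^2$, and compact from $L^\gamma$ to $L^\infty$.

Fix $0\le\phi\in C_c^\infty(Q)$. Suppose that
\[
\partial_tr+\divv l=-e\ \text{ in }\R^3\times(0,T),\qquad r\in L^\infty(L^\gamma),\quad l\in L^2(Q),\quad e\in L^2(L^{6/5}).
\]
Then $\partial_t\K r=-\Q l-\K e$, so $\eta=\phi\K r$ has $\partial_t\eta\in L^2(Q)$ and $\nabla\eta\in L^\infty(L^3)$. Since $\varrho_nv_n\in L^2(Q)$ and $\mathbb T_n\in L^1(L^{3/2})$, mollification shows that $\eta$ is admissible in \eqref{e2}.

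The matrix $\nabla\K r$ is symmetric with trace $r$. With $\nu=2\nu_1+\nu_2>0$, two integrations by parts give
\[
\int_\Omega\phi\,\mathbb S(\nabla v_n):\nabla\K r=\nu\int_\Omega\phi\,r\divv v_n+2\nu_1\int_\Omega\big(\divv v_n\nabla\phi-\nabla v_n^{\sf T}\nabla\phi\big)\cdot\K r .
\]
Hence \eqref{e2} becomes
\begin{equation}\label{identity}
\int_Q\phi\,(\pi_n-\nu\divv v_n)\,r=\int_Q\phi\big[\varrho_nv_n\cdot(\Q l+\K e)-(v_n\otimes j_n):\nabla\K r\big]+\int_QG_n\cdot\K r .
\end{equation}
Here $G_n$ collects the force and the terms with a derivative of $\phi$. It does not depend on $r$ and is bounded in $L^2(L^1)$.

Choose first $(r,l,e)=(\varrho_n,j_n,0)$. The fields $\varrho_nv_n$ and $j_n$ are bounded in $L^2(Q)$, and $v_n$ is bounded in $L^2(L^6)$. H\"older's inequality gives
\begin{equation}\label{pressure}
\int_Q\phi\,\pi_n\varrho_n\le C_\phi .
\end{equation}

\medskip
\emph{Step 2: The effective viscous flux.} Let $k_n\to\infty$ be any sequence, and put $r_n=\varrho_n-T_{k_n}(\varrho)$. We claim that
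\begin{equation}\label{flux}
\int_Q\phi\,(\pi_n-\nu\divv v_n)\,r_n\to0 .
\end{equation}
By \eqref{renorm}, we may use \eqref{identity} with $r=r_n$ and
\[
l=j_n-T_{k_n}(\varrho)v,\qquad e=\big(T_{k_n}(\varrho)-\varrho T_{k_n}'(\varrho)\big)\divv v .
\]
For almost every $t$ we have $r_n(t)\wto0$ in $L^\gamma$. By dominated convergence, $\K r_n\to0$ in $L^2(L^\infty)$ and $e\to0$ in $L^2(L^{6/5})$. Also $j_n-\varrho_nv_n\to0$ in $L^2(Q)$. Up to terms that tend to zero, the right side of \eqref{identity} is therefore
\[
\int_Q\phi\,\varrho_nv_n\cdot H_n,\qquad H_n=\Q\big(\varrho_nv_n-T_{k_n}(\varrho)v\big)-(\nabla\K r_n)v_n ,
\]
and $H_n$ is bounded in $L^2(Q)$.

Fix $t$ and a subsequence with $v_n(t)\wto\tilde v$ in $H^1$. Then $v_n(t)\to\tilde v$ in $L^{2\gamma/(\gamma-2)}$, because $\gamma>3$. By Lemma \ref{common}(a), $T_{k_n}(\varrho)v=T_{k_n}(\varrho)\tilde v$ at time $t$. So
\[
H_n(t)=\mathcal Cr_n(t)+o(1)\ \text{ in }L^2(\Omega),\qquad\mathcal Cr:=\Q(r\tilde v)-(\nabla\K r)\tilde v .
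\]
The commutator $\mathcal C:L^\gamma\to L^2$ is compact, by the following classical argument. For smooth $\tilde v$ it is an integral operator whose kernel is bounded by a multiple of the inverse square of the distance, so it is compact. The general case follows by approximation, as $\|\mathcal C\|\le C\|\tilde v\|_{L^6}$.

Thus $H_n(t)\to0$ in $L^2$ along the subsequence. By Lemma \ref{slice}, $H_n\to0$ in $L^1(L^2)$, and hence in $L^s(L^2)$ for all $s<2$. On the other hand, $\varrho_nv_n$ is bounded in $L^\infty(L^{3/2})\cap L^2(L^{6\gamma/(6+\gamma)})$. Since $6\gamma/(6+\gamma)>2$, it is bounded in $L^{s'}(L^2)$ for some $s'>2$. This proves \eqref{flux}.

\medskip
\emph{Step 3: Strong convergence.} Write $\pi_n=\Pi_n(\varrho_n,z_n)$, where
\[
\Pi_n(r,z)=\hat p(\mathcal R(r,z))+\eps_n\big(r+(\Gamma-1)r^\Gamma\big).
\]
This function is nonnegative and increasing in $r$. As $T_k(\varrho)\le\varrho$,
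\[
\pi_n\,(\varrho_n-T_k(\varrho))\ge\Pi_n(T_k(\varrho),z_n)\,(\varrho_n-T_k(\varrho))\ge\Pi_n(T_k(\varrho),z_n)\,(\varrho_n-\varrho).
\]
Fix $k$. The factor $\Pi_n(T_k(\varrho),z_n)$ is bounded, and at time $t$ it converges in measure whenever $z_n(t)$ converges weakly in $H^1$. By \eqref{pointwise} and Lemma \ref{slice},
\[
\int_Q\phi\,\Pi_n(T_k(\varrho),z_n)\,(\varrho_n-\varrho)\to0 .
\]
Choose $k_n\to\infty$ so slowly that this remains true with $k=k_n$. Then $\liminf\int_Q\phi\,\pi_nr_n\ge0$. Since $T_{k_n}(\varrho)\to\varrho$ in $L^2(Q)$, \eqref{flux} gives
\[
\liminf_n\int_Q\phi\,(\varrho_n-\varrho)\divv v_n\ge0 .
\]
The sequence $(\varrho_n-\varrho)\divv v_n$ is bounded in $L^{6/5}(Q)$, so we may replace $\phi$ by the indicator function of $Q_t$. Now compare \eqref{entropy} for $\varrho_n$ with the equality for $\varrho$. With $\Phi(r)=r\ln r$, we obtain
\[
\limsup_n\int_\Omega\Phi(\varrho_n(t))\le\int_\Omega\Phi(\varrho(t))\qquad\text{for almost every }t .
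\]
Since $\Phi''=1/r$,
\[
\frac{(\varrho_n-\varrho)^2}{4(\varrho_n+\varrho)}\le\Phi(\varrho_n)+\Phi(\varrho)-2\Phi\Big(\frac{\varrho_n+\varrho}2\Big).
\]
By weak lower semicontinuity of $\int_\Omega\Phi$, the integral of the right side over $\Omega$ tends to zero. The Cauchy-Schwarz inequality gives $\varrho_n(t)\to\varrho(t)$ in $L^1(\Omega)$. So Lemma \ref{common}(b) applies.

\medskip
\emph{Step 4: The balance laws.} We may assume that $\rho_n\to\rho$, and hence $\pi_n\to\hat p(\rho)$, almost everywhere. The functions $\pi_n$ are uniformly bounded on $\{\varrho_n\le k\}$, and $\int_{\{\varrho_n>k\}}\phi\,\pi_n\le C_\phi/k$ by \eqref{pressure}. By Vitali's theorem, $\pi_n\to\hat p(\rho)$ in $L^1_{\rm loc}(Q)$. The bound in $L^\infty(L^1)$ takes care of times near $0$.

The terms with $\eps_n^2$ in \eqref{e1} and \eqref{e2} vanish by \eqref{art}, and the others converge by Lemma \ref{common}(b). This proves \eqref{wmass} and \eqref{wmom}. Properties (i)--(iii) follow from \eqref{unif}. Property (iv) holds because $z\in L^2(H^1)$ and
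\[
[q_i]^k=\frac2{m_i}\ln\max\{z_i,\,e^{-km_i/2}\}\qquad\text{on }\{\varrho>0\}.
\]
By \eqref{energy}, $\|\hat p(\rho)\|_{L^\infty(L^1)}$ is bounded independently of $L$. This gives the measure estimate in part (2) of the theorem.

\subsection{Identification of the fluxes}

The pairs $(z,J)$ of all the Galerkin solutions lie in a fixed ball of $L^2(H^1)\times L^2(L^{2\gamma/(\gamma+1)})$, on which the weak topology is metrisable. Hence there is a diagonal sequence of \emph{Galerkin} solutions with $\rho_n\to\rho$ almost everywhere and $(z_n,J_n)\wto(z,J)$. These satisfy $\int_QD_n\le C$ and
\[
J_n=-M_L(\rho_n)(\nabla q_n-b),\qquad\nabla q_{n,i}=\frac{2\,\nabla z_{n,i}}{m_i\,\hat z_i(\rho_n)} .
\]
By Egorov's theorem, $\{\varrho>0\}$ is, up to a null set, a countable union of sets $E$ on which $\rho_n\to\rho$ uniformly and $\varrho$ stays in a compact subset of $(0,\infty)$.

On $E\cap\{\min_i\rho_i>\delta\}$, the coefficients $M_L(\rho_n)$ and $1/\hat z_i(\rho_n)$ converge uniformly. So $J=-M_L(\rho)(\nabla q-b)$ there, and hence almost everywhere on $A^+$. Where $\hat p(\rho)\le L$ we have $BM_L=BM=RP$, which gives \eqref{ms1}.

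On $E\cap\{\rho_i=0\}$, the Cauchy-Schwarz inequality and Lemma \ref{bounds}(c) give, for large $n$,
\[
|J_n^i|^2\le(M_L(\rho_n))_{ii}\,D_n\le C\rho_{n,i}\,D_n .
\]
The right side tends to zero in $L^1$ of this set. This gives \eqref{ms2} and completes the proof of Theorem \ref{main}.\qed

\end{document}
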